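# Deterministic Two-Way Interactive Encoding and Decoding with Zero Error and Optimal Rate in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-way interactive encoding and decoding is considered, in which two terminals holding sequences $x^n$ and $y^n$ over finite alphabets must each learn the other's sequence. Given a bound $R$ and any $\epsilon>0$, an explicit deterministic scheme is constructed that runs in time polynomial in $n$, exchanges at most $n(R+\epsilon)$ bits, and makes no error on any pair whose two empirical conditional entropies sum to at most $R$. The rate is optimal among all zero-error schemes, whatever their complexity. In particular, any two binary strings at Hamming distance at most $p_0n$ are exchanged with $(2\mathrm H(p_0)+\epsilon)n$ bits. The scheme extends to classical block codes with side information and to stationary, ergodic sources. It uses algebraic-geometry syndromes that are decoded at only half of their information-theoretic efficiency. The loss is recovered by making each syndrome serve both terminals.

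## Index Terms

Algebraic-geometry codes, data exchange, distributed source coding, individual sequences, interactive encoding and decoding, low-density parity-check codes, zero-error coding.

# I. Introduction

Interactive encoding and decoding (IED) lets a terminal learn a sequence at a rate close to its conditional entropy without knowing the source statistics [1], [2]. Meng and Yang [2] showed that low-density parity-check (LDPC) codes with syndrome accumulation give such a guarantee for every individual pair $(x^n,y^n)$. Their guarantee needs a randomly drawn matrix, allows a positive error probability, and is proved for an exhaustive-search decoder. It is natural to ask whether all three restrictions can be removed with no loss of rate.

We answer this question for two-way learning, also called data exchange, where each terminal must recover the other's sequence. For memoryless sources the optimal total rate is $\mathrm H(X|Y)+\mathrm H(Y|X)$; see [3], [4], [5]. The basic worst-case instance is a pair of binary strings at Hamming distance at most $p_0n$, for which the optimal rate is $2\mathrm H(p_0)$. Earlier methods each give up one of the desired properties.

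- Orlitsky's protocol for balanced pairs [6], followed by a description of $x^n\oplus y^n$, is deterministic, error-free and rate-optimal. It takes exponential time.
- The protocols of Smith [7] and of Chumbalov and Romashchenko [8] give the optimal rate in polynomial time, but use randomness and may err. The universal exchange protocol of Tyagi and Watanabe [9] is also randomized and may err.
- Syndromes of efficiently decodable codes give deterministic, error-free protocols that are optimal up to a constant factor; see the discussion in [10]. List-decodable codes such as those of [11] improve the constant. Reaching $2\mathrm H(p_0)$ in this way calls for binary codes that attain list-decoding capacity in polynomial time. To our knowledge, no such codes are known.

The scheme of this paper has all the properties at once. It is explicit, deterministic, error-free and polynomial-time, and its rate is within $\epsilon$ of optimal, for arbitrary finite alphabets. We know of no earlier scheme with these properties, even for binary strings under the Hamming distance.

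The construction has two ingredients. The first is an algebraic-geometry code over $\mathbf{GF}(p^2)$. Each syndrome symbol costs $2\log p$ bits and lets a polynomial-time decoder remove about $\log p$ bits of worst-case uncertainty. The decoder uses the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng [12], developed further in [13], [14], with soft multiplicities in the manner of Koetter and Vardy [15]. Algebraic-geometry codes attaining list-decoding capacity over large fixed alphabets are studied in [16]. The form of the decoder needed here is proved in full below.

The second ingredient, which we call *syndrome confirmation*, is the main new idea. One terminal sends a further syndrome of $x^n$ only when the other terminal's current estimate satisfies all previous syndromes. That estimate is a blockwise function of $y^n$. The sender therefore knows the syndromes of a function of $y^n$ without having received them. Each syndrome is paid for once and used twice, which cancels the factor of two. When an estimate fails, a wrong block is located by a search like that of Cascade [17]. An expander code [18] keeps the total cost of these searches negligible.

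Section II fixes notation and Section III describes the scheme. Section IV gives its performance for individual sequences and for stationary, ergodic sources. Section V treats the binary case, and Section VI concludes. The proofs are in the appendices.

# II. Preliminaries and Convention

Logarithms are to base 2 unless written $\ln$. Alice holds $x^n\in\mathcal X^n$ and Bob holds $y^n\in\mathcal Y^n$. The alphabets are finite, and $\mathcal X$ is identified with the integers modulo $a=|\mathcal X|\ge2$. A scheme is a deterministic two-party protocol in which the transcript so far determines who speaks next and whether the protocol has ended. Its cost counts every bit sent in either direction.

For strings $u,v$ of length $m$, let $\hat{\mathrm H}(u)$ and $\hat{\mathrm H}(u|v)$ be the entropy and conditional entropy of their joint type. Put

$$\lambda(u|v)=m\hat{\mathrm H}(u|v).$$

We use three standard facts [19].

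- There are at most $(m+1)^{|\mathcal X||\mathcal Y|}$ joint types.
- Given $v$, the number of strings having the same joint type with $v$ as $u$ does is between $2^{\lambda(u|v)-O(\log m)}$ and $2^{\lambda(u|v)}$.
- By concavity, $\lambda(uu'|vv')\ge\lambda(u|v)+\lambda(u'|v')$ for concatenations.

Define

$$\mathcal S_n(R)=\{(x^n,y^n):\hat{\mathrm H}(x^n|y^n)+\hat{\mathrm H}(y^n|x^n)\le R\}.$$

Some prior bound of this kind is unavoidable. A scheme that is correct on all binary pairs must give the $2^n$ pairs $(x^n,x^n)$ distinct transcripts, although their conditional entropies vanish.

We also use two published constructions.

**Fact 1 (expanders [20]).** *For every $\sigma>0$ there are constants $d_0,\Gamma,\eta>0$ with the following property. For all large $N$ one can construct, in polynomial time, a bipartite graph with $N$ variable nodes of degree $d_0$ and at most $\sigma N$ check nodes of degree at most $\Gamma$. Every nonempty set of at most $\eta N$ variable nodes is joined to some check node by exactly one edge.*

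This follows from the constant-degree lossless expanders of [20] by splitting check nodes of large degree.

**Fact 2 (a tame tower [21]).** *Let $p$ be an odd prime and $q=p^2$. Let $F=\mathbf{GF}(q)(z_0,\dots,z_s)$, where $z_{i+1}^2=(z_i^2+1)/(2z_i)$, and write $z=z_0$. Then $F$ has constant field $\mathbf{GF}(q)$ and degree $D=2^s$ over $\mathbf{GF}(q)(z)$. The extension is tame, and is unramified outside $\infty$ and the roots of $\varphi=z^5-z$. There are $2(p-1)$ values $z\in\mathbf{GF}(q)$, none a root of $\varphi$, that split completely in $F$.*

Let $\mathcal L_k$ be the Riemann–Roch space of $k$ times the pole divisor of $z$. A nonzero element of $\mathcal L_k$ has at most $kD$ zeros, counted with multiplicity. The Hurwitz formula bounds the genus by $2D+1$, so

$$\dim\mathcal L_k\ge(k-2)D. \tag{2.1}$$

For fixed $p$ and $k$, a basis of $\mathcal L_k$ can be computed in time polynomial in $D$ [22]. So can its expansions at the split places, to any precision polynomial in $D$. These computations are deterministic, because polynomials over finite fields of fixed characteristic can be factored deterministically.

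# III. Interactive Encoding and Decoding Based on Syndrome Confirmation

## A. Nested Syndromes

Let $N=\nu D$, where $D$ is a power of 2 and $p-1\le\nu\le2(p-1)$. Take the $N$ places $P_1,\dots,P_N$ above $\nu$ of the split values in Fact 2. For $0\le k<\nu$ put

$$C_k=\{(f(P_1),\dots,f(P_N)):f\in\mathcal L_k\}.$$

These codes are nested. Hence there is a basis $h_1,\dots,h_{N-1}$ of $C_0^\perp$ such that each $C_k^\perp$ is spanned by an initial segment. We call $h_s\cdot u$ the $s$-th syndrome of $u\in\mathbf{GF}(q)^N$. The following lemma is proved in Appendix A.

**Lemma 1.** *Let $p$ be a sufficiently large prime, and let $3D\le j<N$. A sender holds $u\in\mathbf{GF}(q)^N$. A receiver holds the first $j$ syndromes of $u$ and, for each $i$, an ordered list of distinct field elements in which $u_i$ occupies an unknown position $\rho_i$. If*

$$\sum_{i=1}^N\log\rho_i\le j\log p-10N\log\ln p, \tag{3.1}$$

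*then the receiver can recover $u$ after at most $N$ further bits are exchanged. The procedure is deterministic and, for fixed $p$, takes time polynomial in $N$.*

## B. Local Candidates

The sequences will be cut into blocks of a large constant length $m$. Put

$$\Delta=\lceil m^{3/4}\rceil,\qquad K=\lceil m^{1/3}\rceil,\qquad m'=\lceil m\log a\rceil+2\Delta.$$

For a map $\psi:\mathcal X^m\to\{0,1\}^{m'}$, let $\psi_t(u)$ denote the first $t$ bits of $\psi(u)$. The next lemma is proved in Appendix B.

**Lemma 2.** *For all large $m$ there is a map $\psi$ such that, for all $v\in\mathcal Y^m$, all integers $0\le s,t\le m'$ and all $\omega\in\{0,1\}^t$,*

$$\bigl|\{u:\lambda(u|v)\le s,\ \psi_t(u)=\omega\}\bigr|\le K\,2^{\max\{0,\,s-t+\Delta\}}. \tag{3.2}$$

Since $m$ is constant, $\psi$ is found by exhaustive search.

Write $x_i$ and $y_i$ for the $i$-th blocks, $1\le i\le N$. For $t$ a multiple of $\Delta$, let $G_i(t,v)$ be the lexicographically ordered list of all $u\in\mathcal X^m$ that have the same type as $x_i$ and satisfy

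$$\psi_t(u)=\psi_t(x_i),\qquad t-2\Delta<\lambda(u|v)\le t-\Delta. \tag{3.3}$$

By (3.2), this list has at most $K$ elements.

For each block, both terminals keep integers $t_i$ and $r_i$, initially zero. Bob's estimate $\hat x_i$ is the $r_i$-th element of $G_i(t_i,y_i)$. The terminals also keep a common queue of check nodes of the graph in Fact 1, whose variable nodes are the blocks. An estimate is created, or a wrong one replaced, as follows.

**Procedure Advance$(i)$**

1. Set $r_i\leftarrow r_i+1$.
2. While $G_i(t_i,y_i)$ has fewer than $r_i$ elements: Bob sends 0, Alice sends the next $\Delta$ bits of $\psi(x_i)$, and both set $t_i\leftarrow t_i+\Delta$ and $r_i\leftarrow1$.
3. Bob sends 1. The check nodes adjacent to block $i$ are appended to the queue.

## C. The Two-Way Scheme

Fix an injection of $\mathcal X^m$ into $\mathbf{GF}(q)$, so that $x=(x_1,\dots,x_N)$ and $\hat x=(\hat x_1,\dots,\hat x_N)$ have syndromes. Put

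$$b=\lfloor\log p\rfloor,\qquad \delta_i=m\hat{\mathrm H}(y_i)-m\hat{\mathrm H}(x_i).$$

The parameters $p$, $N$ and $L$ are specified in Section IV.

---

**Algorithm 1: The two-way scheme $\mathcal I_n$**

*Initialization.*

1. The terminals exchange the types of all their blocks. Symbols outside the $N$ blocks are exchanged uncoded.
2. For each check node, Alice sends the coordinatewise sum modulo $a$ of the adjacent blocks $x_i$.
3. Advance$(i)$ is called for every $i$. Set $j=j^*=0$.

*Confirmation.*

4. While $\Phi:=\sum_it_i+j^*b$ is less than $L+3\Delta N$, perform the first of the following steps that applies.

   (a) *The queue is nonempty.* Remove one check node. Bob reports whether $\hat x$ satisfies it. If not, he names a violated coordinate, and Alice sends that coordinate of each adjacent block. Bob names a block $i$ with $\hat x_i\ne x_i$, and Advance$(i)$ is called.

   (b) *Bob reports an index $s\le j$ with $h_s\cdot\hat x\ne h_s\cdot x$.* The terminals bisect the set of blocks. At each step Alice sends the partial sum of $h_s\cdot x$ over one half, and Bob names a half on which his partial sum differs. This ends at a block $i$ with $\hat x_i\ne x_i$, and Advance$(i)$ is called.

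   (c) *Bob reports that all $j$ syndromes agree.* Both set $j^*\leftarrow j$ and $(t_i^*,r_i^*)\leftarrow(t_i,r_i)$ for all $i$. Bob stores $x^*\leftarrow\hat x$. Alice sends $h_{j+1}\cdot x$, and $j\leftarrow j+1$.

*Bob decodes.*

5. Bob lists all $u$ with $\psi_{t_i}(u)=\psi_{t_i}(x_i)$, in increasing order of $\lambda(u|y_i)$. He recovers $x$ by Lemma 1 from these lists and the first $j^*$ syndromes.

*Alice decodes.*

6. Bob sends the joint types of $(x_i,y_i)$ and of $(x_i^*,y_i)$ for all $i$. Let $g_i(v)$ be the $r_i^*$-th element of $G_i(t_i^*,v)$, when it exists. Both terminals compute the set $\mathcal V_i$ of all $v$ for which $(x_i,v)$ and $(g_i(v),v)$ have these two joint types.
7. Both order $\mathcal V_i$ lexicographically by $(g_i(v),v)$. Each element is labelled by its position modulo $2^{\kappa_i}$, where $\kappa_i=\lceil t_i+\delta_i\rceil$. Bob sends the label of $y_i$.
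8. Alice lists the values $g_i(v)$ for those $v\in\mathcal V_i$ that carry this label. She recovers $x^*$ by Lemma 1, using the first $j^*$ syndromes *of her own sequence $x$*. She outputs as $y_i$ the element with this label that $g_i$ maps to $x_i^*$.

---

Step 8 is where the factor of two is recovered. The vectors $x^*$ and $x$ may differ, but their first $j^*$ syndromes agree. Bob's estimate may change many times. Testing a new estimate against old syndromes needs no retransmission, since he has stored them.

# IV. Performance: General Case

## A. Specification of the Parameters

Given $\epsilon>0$, choose $\sigma$ with $\sigma\log a<\epsilon/2$, and then choose $m$ sufficiently large. Let $p$ be a prime with $a^{2m}<p\le2a^{2m}$. Let $D$ be the largest power of 2 with $(p-1)D\le\lfloor n/m\rfloor$, and put

$$\nu=\lfloor n/(mD)\rfloor,\qquad N=\nu D.$$

Then $p-1\le\nu<2(p-1)$.

After step 1 both terminals know every $\delta_i$. They compute the same integer $L_0$ with

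$$0\le L_0-\tfrac12\Bigl(nR-\sum_i\delta_i\Bigr)\le2,$$

and set $L=\min\{L_0,\lceil Nm\log a\rceil\}$.

## B. Performance for Individual Sequences

The main result is proved in Appendix C.

**Theorem 1.** *Fix finite alphabets $\mathcal X,\mathcal Y$, a rational $R\ge0$ and $\epsilon>0$. For all sufficiently large $n$ and every $(x^n,y^n)\in\mathcal S_n(R)$, the scheme $\mathcal I_n$ lets Alice output $y^n$ and Bob output $x^n$ after at most*

$$n(R+\epsilon)$$

*bits in total. The scheme uses no randomness. Its construction and the computations of both terminals take time polynomial in $n$.*

The matching converse is standard and is included in Appendix D.

**Proposition 1.** *Suppose a scheme is correct on all pairs of length $n$ with a given joint type $P_{XY}$. Then on some such pair it uses at least $n[\mathrm H(X|Y)+\mathrm H(Y|X)]-O(\log n)$ bits.*

For $R\le\log(|\mathcal X||\mathcal Y|)$, the set $\mathcal S_n(R)$ contains joint types whose two conditional entropies sum to $R-o(1)$. The rate in Theorem 1 is therefore optimal.

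## C. Performance for Stationary, Ergodic Sources

As in [2], a classical code with side information means a prefix code whose encoder and decoder both see the side information. Let $\mathcal I_n^{(k)}$ be the scheme applied to the alphabets $\mathcal X^k$ and $\mathcal Y^k$, with bound $kR$. Any final incomplete group of symbols is exchanged uncoded. The next theorem is proved in Appendix D.

**Theorem 2.** *For fixed $k$, $R$ and $\epsilon$, and all large $n$, the scheme $\mathcal I_n^{(k)}$ is deterministic and has the following guarantees.*

1. *Suppose some pair of classical codes of block length $k$ describes $x^n$ given $y^n$, and $y^n$ given $x^n$, in at most $nR$ bits altogether. Then $\mathcal I_n^{(k)}$ exchanges the pair without error, in polynomial time, using at most $n(R+\epsilon)$ bits. The terminals need not know the two codes.*
2. *Let $(X,Y)$ be stationary and ergodic, with conditional entropy rates satisfying $\mathrm H(X|Y)+\mathrm H(Y|X)<R$. Then there is a $k$ such that, with probability one, the conclusion of part 1 holds for $(X^n,Y^n)$ for all sufficiently large $n$.*

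# V. Performance: Binary Case

Here $\mathrm H(\cdot)$ denotes the binary entropy function. The following theorem is also proved in Appendix D.

**Theorem 3.** *Let $0<p_0\le1/2$ and $\epsilon>0$. For all large $n$, there is an explicit deterministic polynomial-time scheme that exchanges every pair of binary strings at Hamming distance at most $p_0n$, without error, using at most*

$$(2\mathrm H(p_0)+\epsilon)n$$

*bits. Every deterministic zero-error scheme for this task uses at least $2n\mathrm H(p_0)-O(\log n)$ bits in the worst case.*

# VI. Conclusion

For two-way learning, the optimal rate can be attained simultaneously with zero error, no randomness and polynomial running time, for every pair satisfying a known entropy bound.

The result has limits. Its constants grow very rapidly as $\epsilon\to0$, and it may use a linear number of rounds, so we report no implementation. The argument also needs both terminals to be learners. It does not give a deterministic, zero-error, polynomial-time scheme at rate $\mathrm H(X|Y)$ for the one-way problem of [1], [2]. We leave that problem open.

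# Appendix A: Proof of Lemma 1

Put

$$\ell=\ln p,\qquad \theta=\lfloor p/\ell^4\rfloor,\qquad d=\lceil\theta\ell\rceil,\qquad A=\theta/\ell^4.$$

All estimates assume that $p$ is sufficiently large.

### 1) Reduction to a function

Let $k=\nu+2-\lfloor j/D\rfloor$. Then $3\le k<\nu$, evaluation is injective on $\mathcal L_k$, and (2.1) gives

$$\dim C_k^\perp\le(\nu-k+2)D\le j,\qquad N-kD\ge j-3D. \tag{A.1}$$

Both parties can therefore compute the same vector $u^\circ$ in the coset $u+C_k$. There is a unique $f\in\mathcal L_k$ with $f(P_i)=u_i-u_i^\circ$ for all $i$, and the sender knows it. After subtracting $u_i^\circ$ from the $i$-th list, the receiver has $f(P_i)$ at position $\rho_i$. It remains to recover $f$.

Let $\partial=d/dz$. We claim that

$$\varphi^s\partial^sf\in\mathcal L_{k+4s}\qquad(s\ge0). \tag{A.2}$$

At a finite place of ramification index $e$, tameness gives $dz$ order $e-1$. If $e>1$, then $\varphi$ has order $e$ there. At a pole of $z$, tameness shows that $z\partial$ does not increase pole orders. Hence $\varphi\partial$ maps $\mathcal L_k$ into $\mathcal L_{k+4}$. The claim follows by induction from

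$$\varphi^{s+1}\partial^{s+1}f=\varphi\partial(\varphi^s\partial^sf)-s\varphi'\varphi^s\partial^sf.$$

At $P_i$, the function $T=z-z(P_i)$ is a local parameter. Since $d<p$,

$$f(P_i)\equiv\sum_{s=0}^d\frac{(-T)^s}{s!}\,\partial^sf\pmod{T^{d+1}}, \tag{A.3}$$

as one checks on powers of $T$. This backward Taylor identity is the source of the gain in [12].

For $G\in F[Y_0,\dots,Y_d]$, write $G(f)=G(f,\partial f,\dots,\partial^df)$.

### 2) Interpolation

For a vector $\alpha=(\alpha_1,\dots,\alpha_d)$ of nonnegative integers, put $|\alpha|=\sum_s\alpha_s$ and $w(\alpha)=\sum_ss\alpha_s$. Let $B(W)$ count the vectors with $w(\alpha)\le W$. Let $B'(W)$ count those that also satisfy $|\alpha|\le\theta(\ell+1)$. Define

$$Z=\sum_{W\ge0}e^{-W/\theta}B(W),\qquad W_0=2\theta(d+1)(\ell+1).$$

Give each pair $(\alpha,W)$ with $W\ge w(\alpha)$ the probability $e^{-W/\theta}/Z$. The variables $\alpha_1,\dots,\alpha_d$ and $W-w(\alpha)$ are then geometric, with $\mathbb E\alpha_s\le\theta/s$ and $\mathbb E[W-w(\alpha)]\le\theta$. Thus

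$$\mathbb E|\alpha|\le\theta(1+\ln d)\le\theta\ell,\qquad \mathbb EW\le\theta(d+1).$$

By Markov's inequality, $|\alpha|>\theta(\ell+1)$ has probability at most $\ell/(\ell+1)$, and $W>W_0$ has probability at most $1/(2(\ell+1))$. Therefore

$$\sum_{W\le W_0}e^{-W/\theta}B'(W)\ge\frac{Z}{2(\ell+1)}. \tag{A.4}$$

Shifting the summation index also gives, for every integer $M\ge0$,

$$\sum_{W\ge0}e^{-W/\theta}B(W+M)\le e^{M/\theta}Z. \tag{A.5}$$

For a given $W\le W_0$, the receiver seeks a nonzero polynomial

$$Q=\sum_{\alpha_0=0}^{\theta-1}\ \sum_{\substack{w(\alpha)\le W\\ |\alpha|\le\theta(\ell+1)}}c_{\alpha_0,\alpha}\,\varphi^{w(\alpha)}\,Y_0^{\alpha_0}Y_1^{\alpha_1}\cdots Y_d^{\alpha_d},\qquad c_{\alpha_0,\alpha}\in\mathcal L_{\theta\nu}.$$

By (2.1), there are at least $\theta^2NB'(W)/2$ unknowns over $\mathbf{GF}(q)$.

For $\rho\le A$ let $M_\rho=\lfloor\theta\ln(A/\rho)\rfloor$, so that $M_\rho\le\theta\ell\le d$. For $\rho>A$ let $M_\rho=0$. If $v$ is the entry at position $\rho$ of the $i$-th list, require

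$$Q\Bigl(v-\sum_{s=1}^d\frac{(-T)^s}{s!}Y_s,\ Y_1,\dots,Y_d\Bigr)\equiv0\pmod{T^{M_\rho}}. \tag{A.6}$$

Here the coefficients are expanded at $P_i$, and the congruence is an identity in $Y_1,\dots,Y_d$.

Every term $T^tY^\alpha$ on the left has $w(\alpha)\le W+t$. So (A.6) consists of at most $M_\rho B(W+M_\rho)$ homogeneous linear conditions.

Multiply the total number of conditions by $e^{-W/\theta}$ and sum over $W\le W_0$. By (A.5), the result is at most

$$N\theta\ell Z\sum_{\rho\le A}\frac A\rho\le N\theta\ell^2AZ=\frac{N\theta^2Z}{\ell^2}.$$

By (A.4), the same weighted sum of the numbers of unknowns is at least $N\theta^2Z/(4(\ell+1))$, which is larger. Hence for some $W\le W_0$ there are more unknowns than conditions. The receiver tries each $W$ and finds a nonzero $Q$ by linear algebra.

We now show that $Q(f)=0$. Since $4W_0\le\theta\nu$ and $kD<N$, (A.2) shows that $Q(f)$, if nonzero, has at most

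$$D\bigl[\theta\nu+k\theta(\ell+2)+4W_0\bigr]\le\theta(kD\ell+4N) \tag{A.7}$$

zeros. By (A.3) and (A.6), it vanishes at $P_i$ to order at least $M_{\rho_i}$. Also $\ln A=\ell-8\ln\ell-o(1)$, so (3.1) gives

$$\begin{aligned}
\frac1\theta\sum_iM_{\rho_i}&\ge N(\ell-9\ln\ell)-\sum_i\ln\rho_i\\
&\ge(N-j)\ell+N\ln\ell\\
&\ge kD\ell-3D\ell+N\ln\ell\\
&>kD\ell+4N.
\end{aligned}$$

The third line uses (A.1), and the last uses $3D\ell\le N$ and $\ln\ell>5$. Comparison with (A.7) proves that $Q(f)=0$.

### 3) A short list of local expansions

Call $(\partial^sf(P))_{0\le s<p}\in\mathbf{GF}(q)^p$ the *jet* of $f$ at a place $P\in\{P_1,\dots,P_N\}$. We show that the receiver can compute a set of at most $p^{6d+7}$ vectors containing this jet.

The total degree of $Q$ is less than $\theta(\ell+2)<p$. Following the approach of [23], start with $Q_0=Q$. As long as $Q_r\notin F$, obtain $Q_{r+1}$ by differentiating $Q_r$ with respect to the highest-indexed variable occurring in it. All these polynomials are nonzero, and the sequence ends in fewer than $p$ steps at a nonzero element of $F$. Thus, for some $r$,

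$$Q_r(f)=0,\qquad Q_{r+1}(f)\ne0.$$

The receiver tries every $r$, so we may fix the correct one. Let $Y_e$ be the highest variable in $Q_r$, and put $S=Q_{r+1}$.

Let $\partial'$ be the derivation of $F[Y_0,\dots,Y_e]$ that extends $\partial$, sends $Y_s$ to $Y_{s+1}$ for $s<e$, and sends $Y_e$ to zero. Define

$$\mathcal D=S\,\partial'-(\partial'Q_r)\frac{\partial}{\partial Y_e}.$$

Differentiating $Q_r(f)=0$ gives $S(f)\,\partial^{e+1}f=-(\partial'Q_r)(f)$. Consequently, for every $G\in F[Y_0,\dots,Y_e]$,

$$(\mathcal DG)(f)=S(f)\,\partial\bigl(G(f)\bigr),\qquad \deg\mathcal DG\le\deg G+p.$$

Put $U_0=Y_0$ and $U_{s+1}=S\,\mathcal DU_s-2s\,U_s\,\mathcal DS$. Induction yields

$$\partial^sf=\frac{U_s(f)}{S(f)^{2s}},\qquad \deg U_s\le1+2sp. \tag{A.8}$$

For $\beta\in\{0,\dots,q-1\}^p$, define

$$G_\beta=S^{\,p^4-\sum_s2s\beta_s}\prod_{s<p}U_s^{\beta_s}.$$

The exponent of $S$ is positive, and $\deg G_\beta\le p^5+p^3<p^6$. By (A.8),

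$$G_\beta(f)=S(f)^{p^4}\prod_{s<p}(\partial^sf)^{\beta_s}. \tag{A.9}$$

Let $\mathbf A$ be the matrix over $F$ whose row $\beta$ lists the coefficients of $G_\beta$. It has at most $p^{6(d+1)}$ columns. For a vector $\xi$ of length $p$, write $\mu(\xi)=(\prod_s\xi_s^{\beta_s})_\beta$. By (A.9), the vector

$$\mu_f=\mu(f,\partial f,\dots,\partial^{p-1}f)$$

lies in the $F$-column span of $\mathbf A$.

Among the nonsingular square submatrices of $\mathbf A$ of largest size, choose $\mathbf A_{I,J}$ whose determinant has least order at $P$. By Cramer's rule, the entries of

$$\mathbf B=\mathbf A_{\cdot,J}\,\mathbf A_{I,J}^{-1}$$

are regular at $P$. Moreover $\mu_f=\mathbf B\,(\mu_f)_I$, and $\mu_f$ is regular at $P$. Evaluating at $P$ shows that the jet $\xi$ satisfies

$$\mu(\xi)\in\text{column span of }\mathbf B(P). \tag{A.10}$$

This holds even if $S(f)$ vanishes at $P$.

The vectors $\mu(\xi)$, $\xi\in\mathbf{GF}(q)^p$, are linearly independent, because monomials with individual degrees below $q$ span all functions on $\mathbf{GF}(q)^p$. Hence at most $p^{6(d+1)}$ vectors $\xi$ satisfy (A.10). The union over $r$ has size at most $p^{6d+7}$.

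This set is computable in polynomial time. The dimensions of $\mathbf A$ depend only on $p$. Its minors are polynomials, of degree bounded in terms of $p$, in the coefficients of $Q$ and boundedly many of their derivatives. By (A.2), a nonzero minor therefore has order at most $c(p)D$ at $P$. Expansions to precision $O_p(D)$ determine $I$, $J$ and $\mathbf B(P)$. The $q^p$ possible jets, a constant number, can then be tested one by one.

### 4) Identification

Regard a jet as the coefficient vector of a polynomial of degree less than $p$. Since

$$q^{6d+8}>p\,(p^{6d+7})^2,$$

some $\zeta\in\mathbf{GF}(q^{6d+8})$ gives distinct values to all candidate jets at $P$. For each of $P_1,\dots,P_{2D}$, the receiver sends such a $\zeta$, and the sender returns the value of the true jet at $\zeta$. The cost is $O(Dd\log p)=O(N/\ell^2)$ bits, which is at most $N$.

The receiver now knows $f$ modulo $T^p$ at $2D$ places. Since $2pD>kD$, these data determine $f\in\mathcal L_k$, which is found by linear algebra. This proves Lemma 1. ∎

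# Appendix B: Proof of Lemma 2

Choose $\psi$ uniformly at random, and put $c_m=(m+1)^{|\mathcal X||\mathcal Y|}$. The count in (3.2) is binomial with mean at most $c_m2^{s-t}$. Let $E\ge K$ be the right side of (3.2). For large $m$, the probability that the count reaches $E$ is at most

$$\Bigl(\frac{e\,c_m2^{s-t}}{E}\Bigr)^{E}\le(e\,c_m2^{-\Delta})^K\le2^{-\Delta K/2}.$$

There are $2^{O(m)}$ choices of $(v,s,t,\omega)$, whereas $\Delta K\ge m^{13/12}$. The union bound finishes the proof. ∎

# Appendix C: Proof of Theorem 1

Constants in $O(\cdot)$ may depend on the alphabets and on $\sigma$, but not on $m$ or $n$ unless indicated by a subscript. Write $\lambda_i=\lambda(x_i|y_i)$, so that $\lambda(y_i|x_i)=\lambda_i+\delta_i$.

Membership in $\mathcal S_n(R)$ and concavity give $\sum_i(2\lambda_i+\delta_i)\le nR$. Also $\lambda_i\le m\log a$. Therefore

$$\sum_i\lambda_i\le L,\qquad 2L+\sum_i\delta_i\le nR+4. \tag{C.1}$$

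### 1) Local estimates

The block $x_i$ belongs to $G_i(t,y_i)$ for exactly one multiple $t$ of $\Delta$, and this $t$ is less than $\lambda_i+2\Delta$. After initialization, Advance is called only on wrong estimates, so it never moves past $x_i$. At all times,

$$t_i<\lambda_i+2\Delta\le m'. \tag{C.2}$$

Lists at different levels are disjoint by (3.3), so a discarded estimate never returns. There are at most $m'/\Delta$ nonempty levels, each with at most $K$ candidates. The total number of calls of Advance is thus

$$O(Nm^{7/12}). \tag{C.3}$$

### 2) Cost of locating wrong blocks

Each call of Advance adds $d_0$ entries to the queue. Each execution of 4(a) removes one entry and costs $O(\log m)$ bits, apart from Advance itself. By (C.3), all executions of 4(a), together with the signalling bits in Advance, cost $O(Nm^{7/12}\log m)$ bits.

A check node outside the queue is always satisfied by $\hat x$. So $\hat x$ satisfies all the sparse checks whenever 4(b) is executed.

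Consider the estimates at two successive executions of 4(b). They are distinct, because a discarded estimate never returns. Their difference has zero sum at every check node, so by Fact 1 they differ in more than $\eta N$ blocks. More than $\eta N$ calls of Advance must have occurred between the two executions.

By (C.3), step 4(b) is therefore executed $O(m^{7/12})$ times, a bound independent of $n$. Its total cost is $O_m(\log n)$ bits.

### 3) Termination

Steps 4(a) and 4(b) are executed a bounded number of times, as just shown. Every execution of 4(c) after the first increases $j^*$ by one. Hence the loop terminates.

By (C.1) and (C.2), we always have $\sum_it_i<L+2\Delta N$. A single pass increases $\Phi$ by $O(m)$. At termination,

$$L+3\Delta N\le\sum_it_i+j^*b\le L+3\Delta N+O(m). \tag{C.4}$$

It follows that $j^*b>\Delta N$. Since $N\ge(p-1)D$, this gives $j^*\ge3D$ for large $m$. In particular, $x^*$ has been defined.

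On the other hand, $L\le Nm\log a+1$ and $b\ge2m\log a-1$. For large $m$ and $n$ we get $j\le j^*+1\le0.6N$ throughout the loop. Thus the syndromes never run out, and Lemma 1 may be used with $j^*$.

### 4) Bob's decoding

By (3.2) with $s=\lceil\lambda_i\rceil$, and by (C.2), the position of $x_i$ in Bob's list satisfies

$$\rho_i\le K\,2^{\lambda_i-t_i+2\Delta+1}. \tag{C.5}$$

Summing and using (C.1) and (C.4),

$$\begin{aligned}
\sum_i\log\rho_i&\le L-\sum_it_i+N(2\Delta+1+\log K)\\
&\le j^*b-N(\Delta-1-\log K)\\
&\le j^*\log p-10N\log\ln p.
\end{aligned} \tag{C.6}$$

The last step holds for large $m$, because $\Delta\ge m^{3/4}$ while $\log K$ and $\log\ln p$ are $O(\log m)$. By Lemma 1, Bob recovers $x$.

### 5) Alice's decoding

Bob now knows $x$, so he can carry out steps 6 and 7. Alice can compute $g_i$ as well, since it depends only on $x_i$ and on the common integers $t_i^*,r_i^*$. We have $y_i\in\mathcal V_i$ and $g_i(y_i)=x_i^*$.

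The first joint-type condition in step 6 gives

$$|\mathcal V_i|\le2^{\lambda_i+\delta_i}.$$

The second shows that each fiber of $g_i$ on $\mathcal V_i$ has at most $2^{\lambda(y_i|x_i^*)}$ elements. The strings $x_i^*$ and $x_i$ have the same type. Hence, by (3.3) and $t_i^*\le t_i$,

$$0\le\lambda(y_i|x_i^*)=\lambda(x_i^*|y_i)+\delta_i\le t_i+\delta_i\le\kappa_i.$$

Each fiber is thus an interval of length at most $2^{\kappa_i}$ in the ordering of step 7. So $g_i$ is injective on the elements carrying any one label. The number of those elements is at most

$$\bigl\lceil|\mathcal V_i|\,2^{-\kappa_i}\bigr\rceil\le2^{\lambda_i-t_i}+1\le2^{\lambda_i-t_i+2\Delta+1},$$

where the last step uses (C.2).

The position of $x_i^*$ in Alice's list therefore satisfies (C.5), and (C.6) holds for her lists too. By the last execution of 4(c),

$$h_s\cdot x^*=h_s\cdot x\qquad(1\le s\le j^*),$$

so Alice knows the first $j^*$ syndromes of $x^*$. Lemma 1, with Bob as sender, gives her $x^*$. Injectivity then gives every $y_i$.

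### 6) Rate and running time

The communication is as follows.

| Item | Number of bits |
|---|---|
| Prefixes of $\psi(x_i)$ | $\sum_it_i$ |
| Syndromes in 4(c) | at most $(j^*+1)(2b+2)$ |
| Labels in step 7 | at most $\sum_i(t_i+\delta_i+1)$ |
| Sparse checks in step 2 | at most $\sigma N\lceil m\log a\rceil$ |
| Types, signalling and searches | $O(Nm^{7/12}\log m)+O_m(\log n)$ |
| Two uses of Lemma 1 | at most $2N$ |
| Uncoded symbols | $O(Nm/p+m)$ |

By (C.4) and (C.1), the first three rows sum to at most

$$2\Bigl(\sum_it_i+j^*b\Bigr)+\sum_i\delta_i+O(N+m)\le nR+O(\Delta N+m).$$

Since $Nm\le n$, the total is at most

$$n\bigl(R+\sigma\log a+O(m^{-1/4})\bigr)+O_m(\log n).$$

This is at most $n(R+\epsilon)$ when $m$, and then $n$, is large enough.

All searches within a block have constant size. The loop has $O_m(n)$ passes, each taking polynomial time. The graph, the vectors $h_s$ and both uses of Lemma 1 also take polynomial time. This proves Theorem 1. ∎

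# Appendix D: Proofs of Proposition 1 and Theorems 2 and 3

*Proof of Proposition 1.* Draw the pair uniformly from the joint type class. For fixed $y^n$, the concatenation of Alice's bits determines the transcript and hence $x^n$. These bit strings form a prefix code, since the transcript also determines when the protocol ends. Their expected length is at least the logarithm of the size of the conditional type class, which is $n\mathrm H(X|Y)-O(\log n)$. The same argument applies to Bob. Add the two expectations. ∎

*Proof of Theorem 2.* Regard each group of $k$ symbols as one letter. By Kraft's inequality, the total length produced by a classical code of block length $k$ is at least the number of letters times their empirical conditional entropy. Part 1 now follows from Theorem 1 on the enlarged alphabets. The incomplete final group adds only a constant number of bits.

For part 2, choose $k_0$ and two classical codes of block length $k_0$ whose expected total length is $k_0R'$, with $R'<R$. This is possible by the definition of the conditional entropy rates.

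From each of them build a code of block length $k$ as follows. It tries the $k_0$ possible alignments of length-$k_0$ windows within the block, names the best one, and sends the symbols at the two ends uncoded. Its length is at most a constant independent of $k$, plus $1/k_0$ times the sum of the original code lengths over all windows inside the block.

By the ergodic theorem, the two new codes have total length at most $n(R'+O(1/k)+o(1))$ almost surely. Choose $k$ large and apply part 1. ∎

*Proof of Theorem 3.* If the Hamming distance is at most $p_0n$, each empirical conditional entropy is at most $\hat{\mathrm H}(x^n\oplus y^n)\le\mathrm H(p_0)$. Apply Theorem 1 with accuracy $\epsilon/2$ and a rational $R$ between $2\mathrm H(p_0)$ and $2\mathrm H(p_0)+\epsilon/2$.

For the converse, take a joint type with at most $p_0n$ disagreements that is within $O(1/n)$ of the doubly symmetric binary source with crossover probability $p_0$. Apply Proposition 1. ∎

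# References

[1] E.-H. Yang and D.-K. He, "Interactive encoding and decoding for one way learning: Near lossless recovery with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 56, no. 4, 2010.

[2] J. Meng and E.-H. Yang, "Interactive encoding and decoding based on binary LDPC codes with syndrome accumulation," arXiv:1201.5167, 2012.

[3] A. El Gamal and A. Orlitsky, "Interactive data compression," in *Proc. FOCS*, 1984.

[4] I. Csiszár and P. Narayan, "Secrecy capacities for multiple terminals," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, 2004.

[5] H. Tyagi, P. Viswanath, and S. Watanabe, "Interactive communication for data exchange," arXiv:1601.03617.

[6] A. Orlitsky, "Interactive communication of balanced distributions and of correlated files," *SIAM J. Discrete Math.*, vol. 6, no. 4, 1993.

[7] A. Smith, "Scrambling adversarial errors using few random bits, optimal information reconciliation, and better private codes," in *Proc. SODA*, 2007.

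[8] D. Chumbalov and A. Romashchenko, "On the combinatorial version of the Slepian–Wolf problem," arXiv:1511.02899.

[9] H. Tyagi and S. Watanabe, "Universal multiparty data exchange and secret key agreement," arXiv:1605.01033.

[10] K. Cheng and X. Li, "Efficient document exchange and error correcting codes with asymmetric information," arXiv:2007.00870.

[11] V. Guruswami and A. Rudra, "Better binary list decodable codes via multilevel concatenation," *IEEE Trans. Inf. Theory*, vol. 55, no. 1, 2009.

[12] J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng, "Algorithmic list decoding of Reed–Solomon codes up to capacity," arXiv:2609.08005.

[13] F. G. Jeronimo, "Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes," arXiv:2609.05870.

[14] P. Harsha, M. Kumar, and R. Saptharishi, "Reed–Solomon codes at capacity: Algorithmic list-decoding and proximity gaps," arXiv:2610.08610.

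[15] R. Koetter and A. Vardy, "Algebraic soft-decision decoding of Reed–Solomon codes," *IEEE Trans. Inf. Theory*, vol. 49, no. 11, 2003.

[16] "Explicit one-point algebraic geometry codes achieving list decoding capacity," arXiv:2612.40389.

[17] G. Brassard and L. Salvail, "Secret-key reconciliation by public discussion," in *Proc. EUROCRYPT*, 1993.

[18] M. Sipser and D. A. Spielman, "Expander codes," *IEEE Trans. Inf. Theory*, vol. 42, no. 6, 1996.

[19] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*. Academic Press, 1981.

[20] M. Capalbo, O. Reingold, S. Vadhan, and A. Wigderson, "Randomness conductors and constant-degree lossless expanders," in *Proc. STOC*, 2002.

[21] A. Garcia, H. Stichtenoth, and H.-G. Rück, "On tame towers over finite fields," *J. Reine Angew. Math.*, vol. 557, pp. 53–80, 2003.

[22] F. Hess, "Computing Riemann–Roch spaces in algebraic function fields and related topics," *J. Symbolic Comput.*, vol. 33, no. 4, pp. 425–445, 2002.

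[23] S. Kopparty, "List-decoding multiplicity codes," *Theory of Computing*, vol. 11, pp. 149–182, 2015.
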